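\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal P}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\DR}{\mathcal{DR}}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A Robust Bifiltration of Polynomial Size]{A Robust Bifiltration of Polynomial Size for Arbitrary Metric Spaces}
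\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a density-sensitive bifiltration $\PP(X)$ that is defined for every finite metric space $X$, is robust to outliers, and is computable in polynomial time. This solves a problem posed by Lesnick and McCabe. Like Sheehy's subdivision-Rips bifiltration, whose size is exponential, $\PP(-)$ is $1$-Lipschitz from the Gromov-Prohorov distance to the homotopy interleaving distance. Its $k$-skeleton has size $O(|X|^{2^k+1})$ for every $k$, and a deterministic polynomial-time algorithm computes it exactly up to any dimension fixed in advance. In each degree $i$, its homology agrees with that of subdivision-Rips up to a factor of $12i+14$ in scale, with no shift in density. The cells of $\PP(X)$ are products of simplices, selected by a peeling process that generalizes the $k$-core of a graph. The main step is to show that adding points of mass zero to $X$ does not change the homotopy type of $\PP(X)$.
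\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Persistent homology describes the shape of a finite metric space $X$ through the homology of its Vietoris-Rips filtration $\RR(X)$. The resulting barcodes change little when distances are perturbed slightly \cite{CCGMO}, but a single outlier can create or destroy a long bar \cite{BGMP}. One-parameter remedies, such as the distance to a measure \cite{CCM} and subsampling \cite{BGMP}, require a density threshold or a sample size to be chosen beforehand. Two-parameter persistence \cite{CZ} avoids this choice by letting density vary together with scale.

A natural metric on data with outliers is the Gromov-Prohorov distance $d_{GP}$ \cite{GPW}. Roughly, two metric probability spaces are $\delta$-close in this metric if, after discarding mass $\delta$ from each, one can be moved onto the other with no point traveling farther than $\delta$. We call a construction of bifiltrations \emph{robust} if it is $1$-Lipschitz from $d_{GP}$ to the homotopy interleaving distance $d_{HI}$ \cite{BLuniv}. Unless another measure is specified, a finite metric space carries the uniform probability measure.

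\subsection{Density-Sensitive Bifiltrations}
The model example of a robust construction is Sheehy's \emph{subdivision-Rips bifiltration} $\SR(-)$ \cite{Sheehy}, as Blumberg and Lesnick showed.

\begin{theorem}[{\cite[Theorem 1.6\,(iii)]{BL}}]\label{thm:BL}
Non-empty finite metric spaces $X$ and $Y$ satisfy $d_{HI}(\SR(X),\SR(Y))\leq d_{GP}(X,Y)$.
\end{theorem}

However, $\SR(X)$ has exponentially many vertices. Lesnick and McCabe \cite{LM} proved that no homotopically equivalent construction avoids this, even for points in the plane, and that no approximation with factor below $\sqrt2$ avoids it for general metric spaces. McCabe \cite{McCabe} has since proved related lower bounds for $\RR(X)$.

The known constructions of polynomial size give up either robustness or generality. The degree-Rips bifiltration $\DR(-)$ \cite{LW} is defined for all finite metric spaces, but an outlier can distort its scale parameter by a factor of $3$, and it is discontinuous with respect to $d_{GP}$ \cite{BL}. It is Lipschitz only for a finer metric, which is sensitive to outliers \cite{RS}. The bifiltration $\mathcal J(-)$ of \cite{LM}, found independently in an equivalent form by Hellmer and Spali\'nski \cite{HS}, lowers the factor to $2$. For metrics of bounded doubling dimension, the $(1+\epsilon)$-approximations to $\SR(-)$ of \cite{LM2,Alonso} are robust up to the approximation error. The multicover bifiltration is Prohorov stable \cite{BL} and has models of polynomial size \cite{EO,CKLO}, but these models require the data to lie in a Euclidean space of fixed dimension. Other bifiltrations built inside an ambient space are studied in \cite{Brun,BBGS}, and computational aspects of robustness in \cite{KM,RHS}.

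Lesnick and McCabe \cite[Section 1.3]{LM} therefore posed the problem of finding one bifiltration with all three properties: robustness as in Theorem~\ref{thm:BL}, computability, and applicability to every finite metric space.

\subsection{Contributions}
We solve this problem, taking ``computable'' to mean that a skeleton of prescribed dimension can be computed in polynomial time.

The empty bifiltration has all three properties, so a solution must also be shown to carry information. We measure this by comparison with $\SR(-)$. Our bifiltrations are indexed by a density $\kappa>0$ and a scale $r\geq0$.

\begin{definition}\label{def:factor}
Let $C\geq1$. A persistence module $N$ is \emph{within a factor $C$} of a persistence module $M$ if there are natural maps $M_{\kappa,r}\to N_{\kappa,r}$ and $N_{\kappa,r}\to M_{\kappa,Cr}$ whose composites, in both orders, are structure maps. We use the same term for modules indexed by $r$ alone.
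\end{definition}

After rescaling $r$, this is a multiplicative $\sqrt C$-interleaving in the sense of \cite{LM}. Suitable rescalings of $H_i\DR(X)$ and $H_i\mathcal J(X)$ are within factors $3$ and $2$ of $H_i\SR(X)$, respectively.

In Section~\ref{sec:construction}, we define the \emph{prism bifiltration} $\PP(X)$, a bifiltration of CW complexes. It depends on two constants: the dimension $d$ up to which we wish to compute, and a number $\lambda$, which may be taken to be $0$ on a first reading. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix an integer $d\geq1$ and a real number $\lambda\geq0$. Let $X$ and $Y$ be finite metric spaces equipped with arbitrary probability measures, and let $n=|X|$.
\begin{itemize}
\item[(i)] $d_{HI}(\PP(X),\PP(Y))\leq d_{GP}(X,Y)$.
\item[(ii)] For each fixed $k\geq0$, the $k$-skeleton of $\PP(X)$ has size $O(n^{2^k+2})$, and size $O(n^{2^k+1})$ if the measure is uniform.
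\item[(iii)] A deterministic algorithm computes the $d$-skeleton of $\PP(X)$ exactly in time $O(n^{2^{d+1}+2}\log n)$.
\item[(iv)] For each $i\geq0$, $H_i\PP(X)$ is within a factor $\lambda+12i+14$ of $H_i\SR(X)$.
\item[(v)] If every point of $X$ has mass at least $\kappa$, then for each $i\geq0$, the module $r\mapsto H_i\PP(X)_{\kappa,\,r/(\lambda+12)}$ is within a factor $1+12i/(\lambda+12)$ of $H_i\RR(X)$.
\end{itemize}
\end{theorem}

Part (i) is the conclusion of Theorem~\ref{thm:BL}, with the same constant and no error term. By (iv), the Lipschitz bound costs only a constant factor of accuracy in each degree. By (v), the lowest density slice recovers Rips persistent homology exactly in degree $0$, and to any desired multiplicative accuracy in degrees below $d$ when $\lambda$ is large.

For homology computations, $\PP(X)$ can be replaced by a finite simplicial bifiltration.

\begin{corollary}\label{cor:simplicial}
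For fixed $d$ and $\lambda$, one can compute in deterministic polynomial time a simplicial bifiltration $\PP'(X)$ of dimension at most $d$ such that $H_i\PP'(X)\cong H_i\PP(X)$ for all $i<d$. For such $i$, the interleaving distance between $H_i\PP'(X)$ and $H_i\PP'(Y)$ is at most $d_{GP}(X,Y)$.
\end{corollary}

Restricting to a line gives robust barcodes. For $\kappa_0>0$, let $\mathcal B_i(X)$ be the barcode of the module that equals $H_i\PP(X)_{\kappa_0-t,\,t}$ for $0\leq t<\kappa_0$ and is zero for other $t\in\mathbb R$.

\begin{corollary}\label{cor:barcodes}
The bottleneck distance between $\mathcal B_i(X)$ and $\mathcal B_i(Y)$ is at most $d_{GP}(X,Y)$. For $i<d$, the barcode $\mathcal B_i(X)$ is computable in polynomial time.
\end{corollary}

We briefly describe the ideas behind the construction. For two measures on one fixed space, Prohorov stability is easy to arrange. To deduce Gromov-Prohorov stability, we need the homotopy type to be independent of the ambient space, so that adding points of mass zero changes nothing. We therefore keep a cell only if each of its vertices can be exchanged for any point in a set of mass $\kappa$, with the new cell again being kept. Such a cell can be slid off the points of mass zero.

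Two adjacent cells may slide differently, which opens a gap between two nearby copies of their common face. The gap is a prism. Triangulating it would create diagonals slightly longer than the original edges, and so would force a change of scale. Instead we admit prisms as cells, and let the permitted diameter of a cell grow with its dimension.

The new prisms must be able to slide too, and for this the two copies must stay close together as they move. Imposing this directly leads to a clique-like search problem. In dimensions up to $d$, we instead let each cell carry a bounded number of nearby companions. Freezing one companion confines the others, and the resulting condition can be checked by peeling.

\begin{remark}
Several ingredients are borrowed. The exchange condition is a weighted hypergraph version of Seidman's $k$-core \cite{Seidman}, and our algorithm follows the standard core decomposition \cite{MB}. The systems of companions are modeled on winning strategies in the existential pebble game \cite{KV}. Complexes built from products of simplices are standard in topological combinatorics \cite{Kozlov}. Cubes in a metric space with short edges underlie discrete homology \cite{BCW}, whose use in data analysis is studied in \cite{KK}. Comparing two spaces inside a common ambient space is also the strategy of \cite{CCGMO,BL}.
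\end{remark}

\begin{remark}
The factor in Theorem~\ref{thm:main}\,(iv) cannot be reduced below $2$ by any construction with skeleta of polynomial size, already for $i=0$; this follows from the proof of \cite[Corollary 1.5\,(ii)]{LM}. We have not optimized our constants. For $k\leq1$, our size bound for the uniform measure matches the bound $O(n^{k+2})$ for $\DR(X)$, but it is larger for $k\geq2$, and we make no claim of practical efficiency. Our algorithm does not compute the skeleta of dimension greater than $d$.
\end{remark}

\begin{question}
Is there a robust bifiltration that approximates $\SR(X)$ within a constant factor in each degree and whose $k$-skeleton has size $|X|^{O(k)}$?
\end{question}

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and introduces prism complexes. Section~\ref{sec:construction} defines $\PP(X)$ and shows that it is closed under stacking nearby cells. Section~\ref{sec:robust} proves part (i) of Theorem~\ref{thm:main}, Section~\ref{sec:compare} proves parts (iv) and (v), and Section~\ref{sec:computation} proves parts (ii) and (iii). Appendix~\ref{sec:simplicial} deduces the two corollaries.

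\section{Preliminaries}\label{sec:prelim}

Homology is taken with coefficients in a fixed field. We write $\dist$ for the metric of a finite metric space $U$. For a finite set $I$, we give the set $U^I$ of functions $I\to U$ the metric
\[
\dist(g,h)=\max_{v\in I}\dist(g(v),h(v)).
\]
For a subset $S$ of $U$ or of $U^I$, we write $S^s$ for the set of points at distance at most $s$ from some point of $S$.

\subsection{Bifiltrations}
Let $J=(0,\infty)^{\op}\times[0,\infty)$, so that $(\kappa,r)\leq(\kappa',r')$ if and only if $\kappa\geq\kappa'$ and $r\leq r'$. A \emph{bifiltration} is a functor $\FF\colon J\to\mathbf{Top}$ whose structure maps are inclusions. Composing with $H_i$ gives a \emph{persistence module} $H_i\FF$. All our bifiltrations consist of subcomplexes of a single CW complex, and $\FF^{(k)}$ denotes the $k$-skeleton.

Let $X$ be a finite metric space with a probability measure $\mu$. The \emph{Rips complex} $\RR(X)_r$ consists of the non-empty subsets of $X$ of diameter at most $2r$. Let
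\[
\Sigma_{\kappa,r}=\{\sigma\subset X\mid \diam\sigma\leq2r,\ \mu(\sigma)\geq\kappa\},
\]
ordered by inclusion. The \emph{subdivision-Rips bifiltration} has as $\SR(X)_{\kappa,r}$ the order complex of $\Sigma_{\kappa,r}$. For the uniform measure, this is Sheehy's bifiltration, with density normalized as in \cite{BL}.

\subsubsection{Size}
Suppose that for each cell $g$ of $\FF$, the set of indices at which $g$ is present is the upward closure of a finite antichain in $J$. We call the elements of this antichain the \emph{births} of $g$. The \emph{size} of $\FF$ is the total number of births of all cells, and to \emph{compute} $\FF$ is to list its cells with their faces and births. For simplicial bifiltrations, this agrees with the size defined in \cite{LM} up to a factor of $2$.

\subsection{Homotopy Interleavings}
For $\delta>0$, let $J_\delta$ be the poset on $J\times\{0,1\}$ in which $(\kappa,r,i)\leq(\kappa',r',i')$ if and only if
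\begin{itemize}
\item $i=i'$ and $(\kappa,r)\leq(\kappa',r')$, or
\item $\kappa'\leq\kappa-\delta$ and $r'\geq r+\delta$.
\end{itemize}
Two functors on $J$ are \emph{$\delta$-interleaved} if they are the restrictions to the two copies of $J$ of one functor on $J_\delta$. In particular, bifiltrations $\FF$ and $\GG$ of the same complex are $\delta$-interleaved whenever
\begin{equation}\label{eq:interleave}
\FF_{\kappa,r}\subset\GG_{\kappa-\delta,r+\delta}\quad\text{and}\quad \GG_{\kappa,r}\subset\FF_{\kappa-\delta,r+\delta}\qquad\text{for all }\kappa>\delta,\ r\geq0.
\end{equation}
The \emph{interleaving distance} between two functors is the infimum of the $\delta$ for which they are $\delta$-interleaved.

Two functors $J\to\mathbf{Top}$ are \emph{weakly equivalent} if they are joined by a zigzag of natural transformations that are homotopy equivalences at each index. The \emph{homotopy interleaving distance} $d_{HI}(\FF,\GG)$ is the infimum of the $\delta$ for which $\FF$ and $\GG$ are weakly equivalent to a pair of $\delta$-interleaved functors \cite{BLuniv,BL}. It is an upper bound for the interleaving distance between $H_i\FF$ and $H_i\GG$.

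\subsection{The Gromov-Prohorov Distance}
The \emph{Prohorov distance} between probability measures $\mu$ and $\nu$ on a finite metric space $U$ is the infimum of the $\delta>0$ such that
\begin{equation}\label{eq:prohorov}
\mu(S)\leq\nu(S^\delta)+\delta\quad\text{and}\quad\nu(S)\leq\mu(S^\delta)+\delta\qquad\text{for all }S\subset U.
\end{equation}
For finite metric probability spaces $X$ and $Y$, the \emph{Gromov-Prohorov distance} $d_{GP}(X,Y)$ is the infimum of the Prohorov distance between the two measures, over all isometric embeddings of $X$ and $Y$ into a common metric space $U$. We may take $U$ to be the union of the two images, and hence finite.

\subsection{Prism Complexes}
A \emph{shape} is an ordered product of standard simplices
\[
A=\Delta^{a_1}\times\dots\times\Delta^{a_p},\qquad p\geq0,\quad a_1,\dots,a_p\geq1.
\]
The empty product is a point, and we identify $A\times\Delta^0$ with $A$. The vertex set $V(A)$ has $\prod(a_i+1)\leq2^{\dim A}$ elements, and there are finitely many shapes of each dimension.

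A non-empty face of $A$ is a product of faces of the factors. Delete the factors that are points, and identify each remaining factor with a standard simplex, preserving the order of its vertices. This gives a shape $B$ and an affine embedding $\varphi\colon B\to A$ onto the face, which we call a \emph{face map}. Identities and composites of face maps are face maps. The face maps into $A\times\Delta^m$ are exactly the products $\varphi\times\psi$ of face maps $\varphi\colon B\to A$ and $\psi\colon\Delta^p\to\Delta^m$, where $p\geq0$.

\begin{definition}
A \emph{prism} of shape $A$ in $U$ is a function $g\colon V(A)\to U$, not necessarily injective. Its \emph{dimension} is $\dim A$, and its \emph{diameter} is that of its image. Its \emph{faces} are the prisms $g\varphi$, for $\varphi$ a face map into $A$; these include $g$ itself. A \emph{prism complex} is a set of prisms closed under taking faces.
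\end{definition}

We identify a prism complex $K$ with its geometric realization. This is obtained by taking a copy of $A$ for each $g\in K$ of shape $A$, and gluing the copy for $g\varphi$ to the copy for $g$ along $\varphi$. It is a CW complex with one cell for each prism, and inclusions of prism complexes are inclusions of subcomplexes.

Given prisms $h_0,\dots,h_m$ of the same shape $A$, their \emph{stack} $[h_0,\dots,h_m]$ is the prism of shape $A\times\Delta^m$ sending the vertex $(v,u)$ to $h_u(v)$. The faces of a stack are stacks of faces:
\begin{equation}\label{eq:stackface}
[h_0,\dots,h_m](\varphi\times\psi)=[h_{\psi(0)}\varphi,\dots,h_{\psi(p)}\varphi].
\end{equation}
The triangle inequality gives
\begin{equation}\label{eq:stackdiam}
\diam[h_0,\dots,h_m]\leq\max_u\diam h_u+\max_{u,u'}\dist(h_u,h_{u'}).
\end{equation}

\section{The Prism Bifiltration}\label{sec:construction}

In this section, $U$ is a finite metric space with a probability measure $\mu$. Points of mass zero are allowed. We fix $d\geq1$, $\lambda\geq0$, and $(\kappa,r)\in J$, and we write
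\[
\rho=2r,\qquad c_j=\lambda+12j.
\]
A prism $g$ is \emph{small} if $\diam g\leq c_{\dim g}\,\rho$. Prisms of dimension $0$ are always small, and so are prisms of diameter at most $c_1\rho$.

\subsection{Thick Families}
For $g\in U^I$, $v\in I$, and $y\in U$, let $g[v\mapsto y]$ be the function obtained from $g$ by changing its value at $v$ to $y$.

\begin{definition}
A family $\WW\subset U^I$ is \emph{$\kappa$-thick} if
\[
\mu\{y\in U\mid g[v\mapsto y]\in\WW\}\geq\kappa\qquad\text{for all }g\in\WW\text{ and }v\in I.
\]
\end{definition}

\begin{lemma}\label{lem:thick}
Let $\WW\subset U^I$ be $\kappa$-thick, and let $I'\subset I$.
\begin{itemize}
\item[(i)] The restrictions to $I'$ of all members of $\WW$ form a $\kappa$-thick family. So do the restrictions of those members that have prescribed values on $I\setminus I'$. Unions and finite Cartesian products of $\kappa$-thick families are $\kappa$-thick.
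\item[(ii)] Suppose $X\subset U$ and $\mu(X)=1$. Then $\WW\cap X^I$ is $\kappa$-thick. For each $g\in\WW$, there is $g'\in\WW$ that agrees with $g$ outside $I'$ and maps $I'$ into $X$.
\item[(iii)] Suppose $s\geq 0$, $0\leq\delta<\kappa$, and $\nu$ is a probability measure with $\mu(S)\leq\nu(S^s)+\delta$ for all $S\subset U$. Then $\WW^s$ is $(\kappa-\delta)$-thick with respect to $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case of (i), every replacement available at a coordinate in the original family is still available in the new one.

For (ii), intersecting a set of replacements with $X$ does not change its mass. In particular, the intersection is non-empty, so we may move the coordinates in $I'$ into $X$ one at a time.

For (iii), let $g'$ be within $s$ of $g\in\WW$, let $v\in I$, and put $S=\{y\mid g[v\mapsto y]\in\WW\}$. If $y'$ is within $s$ of $y\in S$, then $g'[v\mapsto y']$ is within $s$ of $g[v\mapsto y]$. Hence $g'[v\mapsto y']\in\WW^s$ for all $y'\in S^s$, and $\nu(S^s)\geq\kappa-\delta$.
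\end{proof}

\subsection{Systems of Bundles}
A \emph{bundle} of \emph{type} $(A,l)$ is a tuple $G=(g_1,\dots,g_l)$ of prisms of shape $A$, where
\[
\dim A\leq d\qquad\text{and}\qquad1\leq l\leq d+2-\dim A.
\]
We regard $G$ as a function $V(A)\times\{1,\dots,l\}\to U$. Thus a prism of dimension $d$ has room for one companion, and one more is allowed for each dimension we descend.

\begin{definition}\label{def:system}
A \emph{$(\kappa,r)$-system} is a set $\Gamma$ of bundles with the following properties. In (S1)--(S3), $G=(g_1,\dots,g_l)$ is any member of $\Gamma$, and $(A,l)$ is its type.
\begin{itemize}
\item[(S1)] Each $g_i$ is small, and $\dist(g_i,g_{i'})\leq\rho$ for all $i,i'$.
\item[(S2)] $(g_{i_1}\varphi,\dots,g_{i_t}\varphi)\in\Gamma$ for every face map $\varphi$ into $A$ and every non-empty sequence of distinct indices $i_1,\dots,i_t$.
\item[(S3)] If $l<d+2-\dim A$, then $(g_1,\dots,g_l,g)\in\Gamma$ for some prism $g$.
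\item[(S4)] The members of $\Gamma$ of each type form a $\kappa$-thick family.
\end{itemize}
\end{definition}

A union of systems is a system. So there is a largest $(\kappa,r)$-system, which we denote by $\Gamma_{\kappa,r}$, or by $\Gamma_{\kappa,r}(U,\mu)$ when necessary.

\subsection{Definition of the Bifiltration}

\begin{definition}\label{def:P}
A \emph{$(\kappa,r)$-witness} is a $\kappa$-thick family $\WW$ of prisms of one shape, of any dimension, such that
\begin{itemize}
\item[(W1)] $\dist(g,h)\leq2\rho$ for all $g,h\in\WW$, and
\item[(W2)] every face $f$ of every member of $\WW$ is small, and $(f)\in\Gamma_{\kappa,r}$ if $\dim f\leq d$.
\end{itemize}
We define $\PP(U,\mu)_{\kappa,r}$ to be the set of prisms that belong to some $(\kappa,r)$-witness.
\end{definition}

By Lemma~\ref{lem:thick}\,(i), restricting a witness along a face map gives a witness. Hence $\PP(U,\mu)_{\kappa,r}$ is a prism complex. Systems and witnesses remain such when $\kappa$ decreases or $r$ increases, so these complexes form a bifiltration $\PP(U,\mu)$, the \emph{prism bifiltration}. We omit $\mu$, or both arguments, when they are clear from context.

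In dimensions up to $d$, no search for a witness is needed.

\begin{lemma}\label{lem:low}
A prism $g$ of dimension at most $d$ lies in $\PP_{\kappa,r}$ if and only if $(g)\in\Gamma_{\kappa,r}$.
\end{lemma}

\begin{proof}
One direction is (W2). Conversely, let $(g)\in\Gamma_{\kappa,r}$. Since $1<d+2-\dim g$, (S3) gives a prism $a$ with $(g,a)\in\Gamma_{\kappa,r}$. Let
\[
\WW=\{h\mid(h,a)\in\Gamma_{\kappa,r}\}.
\]
This family contains $g$, and it is $\kappa$-thick by (S4) and Lemma~\ref{lem:thick}\,(i). Its members are within $\rho$ of $a$, which gives (W1). Property (W2) follows from (S1) and (S2).
\end{proof}

\subsection{Stacking Nearby Prisms}
The key property of $\PP$ is that nearby cells can be stacked with no change in either $\kappa$ or $r$.

\begin{proposition}\label{prop:stack}
If $h_0,\dots,h_m\in\PP_{\kappa,r}$ have the same shape and pairwise distances at most $4\rho$, then $[h_0,\dots,h_m]\in\PP_{\kappa,r}$.
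\end{proposition}

We first prove a stronger statement in low dimensions. A stack has larger dimension than its layers, so it needs fewer companions than they do. We may therefore freeze one companion of each layer, and this keeps the layers from drifting apart.

\begin{lemma}\label{lem:stacklow}
Let $h_0,\dots,h_m$ be prisms of shape $A$, where $\dim A+m\leq d$. If $(h_u)\in\Gamma_{\kappa,r}$ for all $u$, and the $h_u$ have pairwise distances at most $8\rho$, then $([h_0,\dots,h_m])\in\Gamma_{\kappa,r}$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{\kappa,r}$. We may assume that $m\geq1$.

Let $G$ be a bundle of type $(B\times\Delta^p,l)$ with $p\geq1$. For $0\leq u\leq p$, let $G_u$ be the bundle of type $(B,l)$ obtained by restricting each entry of $G$ to $B\times\{u\}$. Since
\begin{equation}\label{eq:budget}
\dim B+(l+1)\leq\dim B+p+l\leq d+2,
\end{equation}
appending one prism of shape $B$ to $G_u$ gives a bundle. Call $G$ \emph{anchored} if there are prisms $a_0,\dots,a_p$ of shape $B$, with pairwise distances at most $10\rho$, such that $(G_u,a_u)\in\Gamma$ for all $u$. Let $\Lambda$ be the set of anchored bundles of all types. We claim that $\Gamma\cup\Lambda$ is a $(\kappa,r)$-system. Let $G\in\Lambda$ have anchors $a_0,\dots,a_p$.

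(S1) Two entries of $G$ are within $\rho$ of each other, because this holds for each $G_u$. An entry of $G$ is a stack $[g_0,\dots,g_p]$ in which each $g_u$ is small and within $\rho$ of $a_u$. So the $g_u$ have pairwise distances at most $12\rho$. By \eqref{eq:stackdiam}, the entry has diameter at most $(c_{\dim B}+12)\rho\leq c_{\dim B+p}\,\rho$.

(S2) Deleting or reordering entries of $G$ gives an anchored bundle with the same anchors, by (S2) for $\Gamma$. Now consider a face map $\varphi\times\psi$, with $\psi\colon\Delta^q\to\Delta^p$. If $q\geq1$, the corresponding face of $G$ is anchored by $a_{\psi(0)}\varphi,\dots,a_{\psi(q)}\varphi$. If $q=0$, it is a face of $G_{\psi(0)}$, and so lies in $\Gamma$.

(S3) Suppose that $l<d+2-\dim B-p$. Then the second inequality in \eqref{eq:budget} is strict. By (S3) and (S2) for $\Gamma$, there are prisms $b_u$ with $(G_u,b_u,a_u)\in\Gamma$. Hence $(G,[b_0,\dots,b_p])$ is anchored by $a_0,\dots,a_p$.

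(S4) The bundles of a given type that are anchored by given $a_0,\dots,a_p$ form the Cartesian product of the families $\{G_u\mid(G_u,a_u)\in\Gamma\}$. By Lemma~\ref{lem:thick}\,(i), these families are $\kappa$-thick, as is their product, and as is the union of $\Gamma$ with all such products in the given type.

This proves the claim, so $\Lambda\subset\Gamma$ by maximality. Finally, (S3) gives prisms $a_u$ with $(h_u,a_u)\in\Gamma$. They have pairwise distances at most $\rho+8\rho+\rho=10\rho$, so $([h_0,\dots,h_m])\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stack}]
Choose witnesses $\WW_u\ni h_u$, and let
\[
\WW=\{[g_0,\dots,g_m]\mid g_u\in\WW_u\text{ for all }u\}.
\]
This is a product of $\kappa$-thick families, so it is $\kappa$-thick. It satisfies (W1) because each $\WW_u$ does.

To check (W2), let $[g_0,\dots,g_m]\in\WW$. The $g_u$ have pairwise distances at most $2\rho+4\rho+2\rho=8\rho$. By \eqref{eq:stackface}, a face of this stack has the form $f=[f_0,\dots,f_p]$, where the $f_u$ are faces of members of witnesses, have a common dimension $j$, and have pairwise distances at most $8\rho$. If $p=0$, there is nothing to check. If $p\geq1$, then \eqref{eq:stackdiam} gives $\diam f\leq(c_j+8)\rho\leq c_{j+p}\,\rho$, so $f$ is small. If moreover $j+p\leq d$, then each $(f_u)\in\Gamma_{\kappa,r}$, and Lemma~\ref{lem:stacklow} gives $(f)\in\Gamma_{\kappa,r}$.

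Thus $\WW$ is a witness, and it contains $[h_0,\dots,h_m]$.
\end{proof}

\section{Robustness}\label{sec:robust}

We now prove Theorem~\ref{thm:main}\,(i), which asserts that
\[
d_{HI}(\PP(X),\PP(Y))\leq d_{GP}(X,Y).
\]
We show that changing the measure gives inclusions of complexes, and that changing the ambient space gives homotopy equivalences.

\subsection{Changing the Measure}

\begin{proposition}\label{prop:measure}
Let $\mu$ and $\nu$ be probability measures on $U$, and let $\delta,s\geq0$ be such that $\mu(S)\leq\nu(S^s)+\delta$ for all $S\subset U$. Then for all $\kappa>\delta$ and $r\geq0$,
\[
\PP(U,\mu)_{\kappa,r}\subset\PP(U,\nu)_{\kappa-\delta,\,r+s}.
\]
\end{proposition}

\begin{proof}
Moving each value of a prism by at most $s$ increases its diameter by at most $2s$. Since $c_j\geq1$ for $j\geq1$, a prism within $s$ of one that is small at scale $r$ is small at scale $r+s$.

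Let $\Gamma=\Gamma_{\kappa,r}(U,\mu)$, and let $\Gamma^s$ be the set of bundles within $s$ of a member of $\Gamma$ of the same type. We check that $\Gamma^s$ is a $(\kappa-\delta,r+s)$-system for $\nu$. Property (S1) follows from the previous paragraph and the triangle inequality. Property (S2) holds because restriction does not increase distances. For (S3), if $G'$ is within $s$ of $G$ and $(G,g)\in\Gamma$, then $(G',g)\in\Gamma^s$. Property (S4) is Lemma~\ref{lem:thick}\,(iii). Hence $\Gamma^s\subset\Gamma_{\kappa-\delta,r+s}(U,\nu)$.

Now let $\WW$ be a $(\kappa,r)$-witness for $\mu$. The family $\WW^s$ is $(\kappa-\delta)$-thick for $\nu$, and its diameter is at most $4r+2s\leq4(r+s)$. Each face of a member of $\WW^s$ is within $s$ of a face of a member of $\WW$. So it is small at scale $r+s$, and it lies in $\Gamma^s$ if its dimension is at most $d$. Thus $\WW^s$ is a $(\kappa-\delta,r+s)$-witness for $\nu$, and it contains $\WW$.
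\end{proof}

\subsection{Changing the Ambient Space}

\begin{theorem}\label{thm:ambient}
Let $X\subset U$ satisfy $\mu(X)=1$. Then for every $(\kappa,r)\in J$, $\PP(X,\mu)_{\kappa,r}$ is a subcomplex of $\PP(U,\mu)_{\kappa,r}$, and the inclusion is a homotopy equivalence.
\end{theorem}

The proof rests on a general criterion. Say that a prism complex $K$ is \emph{$t$-stackable} if $[h_0,\dots,h_m]\in K$ whenever $h_0,\dots,h_m\in K$ have the same shape and pairwise distances at most $t$.

\begin{lemma}\label{lem:criterion}
Let $K\subset K'$ be $2t$-stackable prism complexes in $U$. Suppose that each prism of $K'$ is within $t$ of a prism of $K$ of the same shape. Then the inclusion $\iota\colon K\to K'$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
For $g\in K'$, let $N(g)$ be the set of prisms of $K$ that have the same shape as $g$ and are within $t$ of it. This set is non-empty, and if $h\in N(g)$, then $h\varphi\in N(g\varphi)$ for every face map $\varphi$.

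We build a CW complex $D$ as follows. Take a copy of $A\times\Delta^m$ for each tuple $(g;h_0,\dots,h_m)$, where $m\geq0$, $g\in K'$ has shape $A$, and all $h_u\in N(g)$. For face maps $\varphi\colon B\to A$ and $\psi\colon\Delta^p\to\Delta^m$, glue the copy for
\[
(g\varphi;h_{\psi(0)}\varphi,\dots,h_{\psi(p)}\varphi)
\]
to this copy along $\varphi\times\psi$. Projection onto the factor $A$, regarded as the cell $g$, defines a map $\pi\colon D\to K'$. Let $D_0=\pi^{-1}(K)$.

\emph{Step 1: $\pi\colon D\to K'$ and $\pi|_{D_0}\colon D_0\to K$ are homotopy equivalences.} Let $E(g)$ be the $\Delta$-complex whose $m$-simplices are all $(m+1)$-tuples in $N(g)$. Prepending a fixed element of $N(g)$ to each tuple gives a contraction of $E(g)$.

The $j$-skeleton of $K'$ is obtained from its $(j-1)$-skeleton by attaching a copy of $A$ along $\partial A$ for each $j$-dimensional $g\in K'$, where $A$ is the shape of $g$. The preimage of the $j$-skeleton is obtained from the preimage of the $(j-1)$-skeleton by attaching, for each such $g$, a copy of $A\times E(g)$ along $\partial A\times E(g)$. On these pieces, $\pi$ is the projection away from the contractible factor $E(g)$.

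The gluing theorem \cite[7.5.7]{Brown} says that a map between pushouts along closed cofibrations is a homotopy equivalence if it is one on each of the three spaces being glued. By induction on $j$, then, $\pi$ is a homotopy equivalence over each skeleton. By compactness of spheres and Whitehead's theorem, $\pi$ is a homotopy equivalence. The same argument applies over $K$.

\emph{Step 2: a map $D\to K$.} For each tuple $(g;h_0,\dots,h_m)$, the prisms $g,h_0,\dots,h_m$ have pairwise distances at most $2t$. Therefore
\[
[h_0,\dots,h_m]\in K\qquad\text{and}\qquad[g,h_0,\dots,h_m]\in K',
\]
and the second stack lies in $K$ if $g\in K$. Define $\chi\colon D\to K$ by sending the copy of $A\times\Delta^m$ for this tuple identically to the cell $[h_0,\dots,h_m]$. For $\tau\in[0,1]$, define $\Phi_\tau\colon D\to K'$ by sending the point $(x,y)$ of this copy to the point
\[
\bigl(x,(\tau,(1-\tau)y)\bigr)\in A\times\Delta^{m+1}
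\]
of the cell $[g,h_0,\dots,h_m]$, where we use barycentric coordinates on the last factor. By \eqref{eq:stackface}, both definitions respect the gluing.

We have $\Phi_0=\iota\chi$ and $\Phi_1=\pi$, and $\Phi_\tau(D_0)\subset K$ for all $\tau$. So by Step 1, both $\iota\chi\colon D\to K'$ and $\chi|_{D_0}\colon D_0\to K$ are homotopy equivalences. The first gives $\chi$ a left homotopy inverse, and the second gives it a right homotopy inverse. Hence $\chi$ is a homotopy equivalence, and therefore so is $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
A system in $X$ is also a system in $U$. Conversely, the members of $\Gamma_{\kappa,r}(U)$ with values in $X$ form a system in $X$. Indeed, (S1) and (S2) are inherited, and (S4) follows from Lemma~\ref{lem:thick}\,(ii). For (S3), extend the bundle in $U$, and then use Lemma~\ref{lem:thick}\,(ii) to move the new entry into $X$ without changing the others. Thus $\Gamma_{\kappa,r}(X)$ consists exactly of the members of $\Gamma_{\kappa,r}(U)$ with values in $X$.

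It follows that a witness in $X$ is a witness in $U$, so $\PP(X)_{\kappa,r}\subset\PP(U)_{\kappa,r}$. It also follows that if $\WW$ is a witness in $U$, then its members with values in $X$ form a witness in $X$. By Lemma~\ref{lem:thick}\,(ii), this witness is non-empty whenever $\WW$ is. Hence, by (W1), every prism of $\PP(U)_{\kappa,r}$ is within $2\rho$ of a prism of $\PP(X)_{\kappa,r}$.

Both complexes are $4\rho$-stackable by Proposition~\ref{prop:stack}, so Lemma~\ref{lem:criterion} applies with $t=2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $\delta>d_{GP}(X,Y)$. Embed $X$ and $Y$ isometrically in a finite metric space $U$ so that their measures $\mu$ and $\nu$ satisfy \eqref{eq:prohorov}. By Proposition~\ref{prop:measure}, the bifiltrations $\PP(U,\mu)$ and $\PP(U,\nu)$ satisfy \eqref{eq:interleave}, so they are $\delta$-interleaved. The inclusions $\PP(X)\subset\PP(U,\mu)$ and $\PP(Y)\subset\PP(U,\nu)$ are natural in $(\kappa,r)$, and they are homotopy equivalences at each index by Theorem~\ref{thm:ambient}. Hence $d_{HI}(\PP(X),\PP(Y))\leq\delta$.
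\end{proof}

\begin{remark}
Proposition~\ref{prop:measure} treats density and scale separately. If $Y$ is obtained from $X$ by replacing $t$ of its $n$ equally weighted points by arbitrary points of an ambient space, we may take $\delta=t/n$ and $s=0$. The resulting homotopy interleaving shifts the density by $t/n$ and leaves the scale unchanged.
\end{remark}

\section{Comparison with Subdivision-Rips and Rips}\label{sec:compare}

We next prove parts (iv) and (v) of Theorem~\ref{thm:main}. In both cases, we place $\PP(X)$ between two prism complexes that come from simplicial complexes.

\subsection{The Prism Complex of a Simplicial Complex}
For a simplicial complex $K$ with vertices in $X$, let $Q(K)$ be the prism complex consisting of the prisms whose image is a simplex of $K$.

\begin{lemma}\label{lem:Q}
There are isomorphisms $H_iQ(K)\cong H_iK$, natural with respect to inclusions.
\end{lemma}

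\begin{proof}
Let $O(K)\subset Q(K)$ consist of the prisms whose shape is a single simplex or a point. Its cellular chain complex is the ordered chain complex of $K$, so $H_iO(K)\cong H_iK$ naturally \cite[Theorem 13.6]{Munkres}. It remains to show that $O(K)\subset Q(K)$ induces isomorphisms on homology. Both $O$ and $Q$ preserve unions and intersections. By the Mayer-Vietoris sequence and induction on the number of simplices, it suffices to show that $Q(K)$ has the homology of a point when $K$ is a full simplex.

Fix a vertex $x$ of $K$, and let $x_A$ be the constant prism of shape $A$ with value $x$. The stacks $[g,x_A]$, for $g\in Q(K)$ of shape $A$, define a homotopy from the identity of $Q(K)$ to a map with image in $Q(\{x\})$. So we may assume that $K=\{x\}$.

The complex $Q(\{x\})$ has one cell for each shape. Let $C$ be the chain complex with one generator $e_a$ in each degree $a\geq1$, where $e_a\mapsto e_{a-1}$ for even $a$ and $e_a\mapsto0$ for odd $a$. The cellular chain complex of $Q(\{x\})$ is $\bigoplus_{p\geq0}C^{\otimes p}$, with $e_{a_1}\otimes\dots\otimes e_{a_p}$ corresponding to $\Delta^{a_1}\times\dots\times\Delta^{a_p}$. Here we use that the two faces arising from a factor $\Delta^1$ are the same cell and have opposite signs. Since $C$ is acyclic, the K\"unneth formula shows that only the summand with $p=0$ contributes to homology.
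\end{proof}

\subsection{Subdivision-Rips}
We will use the standard fact that if $f$ and $f'$ are order-preserving maps of posets with $f\leq f'$ pointwise, then they induce homotopic maps of order complexes \cite[1.3]{Quillen}. We identify a simplicial complex with the order complex of its face poset.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iv)]
Fix $i$, and put $C=c_{i+1}+2=\lambda+12i+14$. As before, $\rho=2r$. We define two simplicial bifiltrations.
\begin{itemize}
\item $L_{\kappa,r}$ consists of the non-empty subsets of members of $\Sigma_{\kappa,r}$.
\item $K_{\kappa,r}$ consists of the non-empty $\sigma\subset X$ such that $\diam\sigma\leq c_{i+1}\rho$ and $\mu(\{x\}^\rho)\geq\kappa$ for all $x\in\sigma$.
\end{itemize}
If $\sigma\in K_{\kappa,r}$, then its neighborhood $\sigma^\rho$ has mass at least $\kappa$ and diameter at most $C\rho$, so $\sigma^\rho\in\Sigma_{\kappa,Cr}$. In particular, $L_{\kappa,r}\subset K_{\kappa,r}\subset L_{\kappa,Cr}$.

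We claim that
\begin{equation}\label{eq:sandwich}
Q(L_{\kappa,r})\subset\PP(X)_{\kappa,r}\qquad\text{and}\qquad\PP(X)^{(i+1)}_{\kappa,r}\subset Q(K_{\kappa,r}).
\end{equation}
For the first inclusion, let $\sigma\in\Sigma_{\kappa,r}$. Since $\diam\sigma\leq\rho$ and $\mu(\sigma)\geq\kappa$, the set of all bundles with values in $\sigma$ is a $(\kappa,r)$-system. Hence the prisms of any given shape with values in $\sigma$ form a witness.

For the second, let $g\in\PP(X)_{\kappa,r}$ have dimension at most $i+1$. As $g$ is small, $\diam g\leq c_{i+1}\rho$. If $x$ is a value of $g$, then $(x)\in\Gamma_{\kappa,r}$ by (W2), so $(x,a)\in\Gamma_{\kappa,r}$ for some point $a$ by (S3). The possible replacements for $a$ have mass at least $\kappa$ by (S4), and they lie in $\{x\}^\rho$ by (S1). This proves the claim.

The inclusion of the $(i+1)$-skeleton of a CW complex induces an isomorphism on $H_i$. So Lemma~\ref{lem:Q} and \eqref{eq:sandwich} give maps
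\begin{align*}
\alpha&\colon H_i\SR(X)_{\kappa,r}\to H_iL_{\kappa,r}\to H_i\PP(X)_{\kappa,r},\\
\beta&\colon H_i\PP(X)_{\kappa,r}\to H_iK_{\kappa,r}\to H_i\SR(X)_{\kappa,Cr}.
\end{align*}
The first arrow in $\alpha$ is induced by the inclusion of $\Sigma_{\kappa,r}$ into the face poset of $L_{\kappa,r}$. The last arrow in $\beta$ is induced by $\sigma\mapsto\sigma^\rho$. This arrow is natural in $(\kappa,r)$ because $\sigma^\rho\subset\sigma^{\rho'}$ for $\rho\leq\rho'$. The other arrows are natural because they come from inclusions.

The composite $H_iL_{\kappa,r}\to H_i\PP(X)_{\kappa,r}\to H_iK_{\kappa,r}$ is induced by $L_{\kappa,r}\subset K_{\kappa,r}$. Hence $\beta\alpha$ is induced by the map $\sigma\mapsto\sigma^\rho$ from $\Sigma_{\kappa,r}$ to $\Sigma_{\kappa,Cr}$. Since $\sigma\subset\sigma^\rho$, it is the structure map.

For the same reason, the composite $H_iK_{\kappa,r}\to H_i\SR(X)_{\kappa,Cr}\to H_iL_{\kappa,Cr}$ is induced by $K_{\kappa,r}\subset L_{\kappa,Cr}$. Hence $\alpha\beta$ is induced by the inclusions
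\[
\PP(X)^{(i+1)}_{\kappa,r}\subset Q(K_{\kappa,r})\subset Q(L_{\kappa,Cr})\subset\PP(X)_{\kappa,Cr},
\]
and is also the structure map.
\end{proof}

\subsection{The Lowest Density}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(v)]
Since every point has mass at least $\kappa$, every family is $\kappa$-thick. The prisms of $Q(\RR(X)_{c_1r})$ have diameter at most $c_1\rho$, so they are small. It follows that the bundles $(g,\dots,g)$ with $g\in Q(\RR(X)_{c_1r})$ form a $(\kappa,r)$-system, and that $\{g\}$ is a witness for every $g\in Q(\RR(X)_{c_1r})$. On the other hand, every prism of $\PP(X)_{\kappa,r}$ is small. Therefore
\[
Q(\RR(X)_{c_1r})\subset\PP(X)_{\kappa,r}\qquad\text{and}\qquad\PP(X)^{(i+1)}_{\kappa,r}\subset Q(\RR(X)_{c_{i+1}r}).
\]
Replace $r$ by $r/c_1$, pass to $(i+1)$-skeleta, and apply $H_i$ and Lemma~\ref{lem:Q}. This gives the maps required by Definition~\ref{def:factor}, with factor $c_{i+1}/c_1=1+12i/(\lambda+12)$.
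\end{proof}

\section{Size and Computation}\label{sec:computation}

It remains to prove parts (ii) and (iii) of Theorem~\ref{thm:main}. Implied constants depend only on $d$ and $k$. Running times count arithmetic operations and comparisons.

\subsection{Size}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
There are $O(n^{2^k})$ prisms of dimension at most $k$ in $X$, since each shape of dimension at most $k$ has at most $2^k$ vertices. Let $g$ be one of them.

Whether $g\in\PP(X)_{\kappa,r}$ depends on $r$ only through the truth values of the inequalities
\[
\dist(x,y)\leq2cr,\qquad x,y\in X,\quad c\in\{1,2,c_1,\dots,c_{\max(k,d)}\}.
\]
Call the $O(n^2)$ numbers $\dist(x,y)/(2c)$, which include $0$, the \emph{critical scales}. Similarly, membership depends on $\kappa$ only through the inequalities $\mu(S)\geq\kappa$ for $S\subset X$, and it fails for $\kappa>1$.

So if $g$ is present at $(\kappa,r)$, it is still present after we round $r$ down to a critical scale and round $\kappa$ up to the mass of a subset of $X$. Hence $g$ has finitely many births, each of this form. Distinct births differ in both coordinates. Thus $g$ has $O(n^2)$ births in general, and at most $n$ when $\mu$ is uniform.
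\end{proof}

\subsection{Computation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Define the \emph{depth} of a bundle $G$ at scale $r$ to be the largest $\kappa$ with $G\in\Gamma_{\kappa,r}$, or $0$ if there is none. By Lemma~\ref{lem:low}, the births of all prisms of dimension at most $d$ can be read off from the depths at the $O(n^2)$ critical scales.

A bundle whose shape has dimension $j\leq d$ has at most $2^j(d+2-j)\leq2^{d+1}$ coordinates. So the total number of bundles is $N=O(n^{2^{d+1}})$. It suffices to compute all depths at one scale $r$ in time $O(N\log N)$.

We maintain a set $\Omega$ of bundles and a number $\theta$. Initially, $\Omega$ is the set of all bundles satisfying (S1), and $\theta=0$. All other bundles have depth $0$. While $\Omega$ is non-empty, we do the following.
\begin{enumerate}
\item If (S2) or (S3) fails for $\Omega$ at some $G\in\Omega$, delete $G$ and give it the label $\theta$.
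\item Otherwise, choose $G\in\Omega$ and a coordinate $v$ of $G$ minimizing
\[
w=\mu\{y\mid G[v\mapsto y]\in\Omega\}.
\]
Replace $\theta$ by $\max(\theta,w)$, delete $G$, and give it the label $\theta$.
\end{enumerate}

We claim that each label equals the depth. First, we check by induction that $\Gamma_{\kappa,r}\subset\Omega$ for all $\kappa>\theta$ throughout. This holds initially. If it holds before a step, then the bundle deleted in that step does not lie in $\Gamma_{\kappa,r}$ for any $\kappa$ greater than its label. In case (1), this is because $\Gamma_{\kappa,r}$ satisfies (S2) and (S3), and in case (2), it is because $\Gamma_{\kappa,r}$ satisfies (S4) and $w<\kappa$. This completes the induction, and shows that the depth is at most the label.

Conversely, suppose $G$ receives a label $\theta>0$. At the moment when this value of $\theta$ was first reached, $\Omega$ contained $G$, satisfied (S1)--(S3), and was $\theta$-thick in each type. So $\Omega$ was then a $(\theta,r)$-system, and the depth of $G$ is at least $\theta$.

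For the running time, call a set of the form $\{G[v\mapsto y]\mid y\in X\}$ a \emph{line}. Each bundle lies on $O(1)$ lines, requires $O(1)$ other bundles under (S2), and is an extension of at most one bundle under (S3). We store these $O(N)$ incidences and the number of surviving extensions of each bundle. We keep a queue of the bundles that violate (S2) or (S3), and a heap of the lines that meet $\Omega$, keyed by their surviving mass. Each incidence is processed a bounded number of times, at cost $O(\log N)$.
\end{proof}

\appendix

\section{Constructing a Simplicial Bifiltration}\label{sec:simplicial}

Software for two-parameter persistence commonly takes simplicial input. Here we triangulate the $d$-skeleton of $\PP(X)$ and prove the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:simplicial}]
Face maps respect the barycentric subdivisions of shapes. These subdivisions therefore glue to a $\Delta$-complex structure on any prism complex. The vertices of each simplex are distinct, as they lie in open cells of distinct dimensions. A second barycentric subdivision thus gives a simplicial complex. Both subdivisions are compatible with subcomplexes.

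Let $\PP'(X)$ be the result of applying this to $\PP(X)^{(d)}$. Each open cell is divided into $O(1)$ open simplices, each with the same births as the cell. So $\PP'(X)$ has the same asymptotic size as $\PP(X)^{(d)}$, and Theorem~\ref{thm:main}\,(iii) shows that it is computable in polynomial time. For $i<d$, we have $H_i\PP'(X)\cong H_i\PP(X)^{(d)}\cong H_i\PP(X)$. The bound on the interleaving distance follows from Theorem~\ref{thm:main}\,(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barcodes}]
Let $\delta>d_{GP}(X,Y)$. By the proof of Theorem~\ref{thm:main}\,(i), the modules $H_i\PP(X)$ and $H_i\PP(Y)$ are $\delta$-interleaved. The shift $(\kappa,r)\mapsto(\kappa-\delta,r+\delta)$ acts on the line $t\mapsto(\kappa_0-t,t)$ by $t\mapsto t+\delta$. So the restricted modules, extended by zero, are $\delta$-interleaved as well. They are pointwise finite-dimensional by Theorem~\ref{thm:main}\,(ii). The algebraic stability theorem \cite{CCGGO,BauerLesnick} says that the barcodes of such modules are at bottleneck distance at most $\delta$.

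A simplex of $\PP'(X)$ appears on the line at the minimum of $\max(\kappa_0-\kappa,r)$ over its births $(\kappa,r)$, provided this minimum is less than $\kappa_0$. For $i<d$, the standard persistence algorithm applied to this filtration computes $\mathcal B_i(X)$ in polynomial time.
\end{proof}

\end{document}
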